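\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[a4paper]{geometry}

\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\mt}{\widetilde{m}}
\newcommand{\Ip}{I^{+}(f)}
\newcommand{\Vp}{V^{+}(f)}
\newcommand{\ID}{I^{+}(f,(D_n))}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Weak spiders' webs and the minimum modulus]
{Weak spiders' webs and the iterated minimum modulus: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that the minimum modulus of a transcendental entire function has an orbit
tending to infinity. Osborne, Rippon and Stallard showed that the set of points
with unbounded orbit is then a weak spider's web, and that so is a subset of it
defined by the fastest such orbits. We give a short proof of this theorem which
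treats the two sets together. It rests on one elementary lemma about sequences of
closed sets and on the maximum principle. We also deduce the companion theorem on
unbounded Fatou components.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a transcendental entire function, with iterates $f^n$,
$n\in\N_0=\N\cup\{0\}$. We write $F(f)$ for its Fatou set, $I(f)$ for the set of
points whose orbits tend to $\infty$, and $\Ip$ for the larger set of points whose
orbits are unbounded. Background can be found in \cite{Berg,BR}.

Osborne, Rippon and Stallard \cite{ORS1,ORS2} studied these sets by iterating the
minimum modulus $m(r)=\min_{|z|=r}|f(z)|$. Their basic hypothesis is that
\begin{equation}\label{hyp}
m^n(r)\to\infty \text{ as } n\to\infty,\quad\text{for some } r>0.
\end{equation}
It is satisfied, for instance, by all functions of order less than $1/2$
\cite[Theorem~1.1]{ORS2}. If we put $\mt(t)=\max_{0\le s\le t}m(s)$, then
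\eqref{hyp} implies that, for some $R>0$,
\begin{equation}\label{hyp2}
\mt(t)>t,\quad\text{for } t\ge R.
\end{equation}
Indeed, for each $t\ge r$ there is an $n$ with $m^n(r)\le t<m^{n+1}(r)$, and so
$\mt(t)>t$. We use \eqref{hyp} only through \eqref{hyp2}. Fix any $R$ for which
\eqref{hyp2} holds, put $R_n=\mt^n(R)$, and define
\[
\Vp=\bigcup_{\ell\in\N_0}
\{z: |f^{n+\ell}(z)|\ge R_n \text{ for infinitely many } n\}.
\]

A set $E\subset\C$ is called a \emph{weak spider's web} if it is connected and
every closed connected subset of $\C\setminus E$ is bounded. Our purpose is to
give a short proof of the following result, which is the first of the two main
results of \cite{ORS2} (Theorem~1.5 there).

\begin{theorem}\label{main}
If a transcendental entire function $f$ satisfies \eqref{hyp}, then both $\Vp$ and
$\Ip$ are weak spiders' webs.
\end{theorem}

The theorem was motivated by Eremenko's conjecture that $I(f)$ has no bounded
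components. That conjecture is now known to fail in general \cite{MRW}. On the
other hand, Nicks, Rippon and Stallard \cite{NRS} showed that \eqref{hyp} makes
$I(f)$ connected when $f$ is real, of finite order and has only real zeros.

The only earlier proof of Theorem~\ref{main} that we know of is divided between
\cite{ORS1}, for $\Ip$, and \cite[Section~6]{ORS2}, for $\Vp$. Its core is an
induction which produces continua, each with two marked points, in the forward
images of a given continuum. A covering lemma then pulls these back to a single
point. For $\Vp$ the induction is started twice, from different initial
configurations, once for boundedness and once for connectedness, and an orbit of
$m$ of maximal speed has to be constructed beforehand. For $\Ip$, results on the
boundaries of Fatou components are also used.

Three changes shorten the argument. First, we never take images of continua. The
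sets $X_n=\{z:|f^n(z)|\ge m^n(r)\}$ satisfy $\partial X_n\subset X_{n+1}$, and this
inclusion is all that is needed. The continua are then nested, and the induction,
its initial step and the covering lemma reduce to the few lines that prove
Lemma~\ref{chain}. Second, that lemma gives a bound for $f^n$ which is uniform on
any closed connected subset of the complement, so connectedness follows from the
maximum principle, with no further induction. Third, we use radii with
$m(r_n)\ge r_{n+1}$ in place of true orbits of $m$. These can be written down
directly and slowed down at will, so $\Vp$ and $\Ip$ become two cases of one
statement. No Fatou--Julia theory is involved.

Some of the ingredients are not new. The step of passing to a component at the
last time that an orbit is large comes from \cite[Lemma~3.2]{ORS1} and
\cite[Lemma~6.3]{ORS2}. The nested form in which we use it is the classical way of
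proving Sierpi\'nski's theorem on partitions of a continuum \cite{Sier}. The radii
in Lemma~\ref{radii} appear in the proof of \cite[Lemma~2.3]{ORS2}, and the
inequality $m(r_n)\ge r_{n+1}$ in \cite[Theorem~2.1(e)]{ORS2}.

The second main result of \cite{ORS2} (Theorem~1.6 there) depends on the same
induction, so its proof is shortened too. Here $Z^+(f)$ denotes the set of $z$
such that $\limsup_{n\to\infty}n^{-1}\log^+\log^+|f^n(z)|=\infty$.

\begin{theorem}\label{fatou}
Suppose that the Fatou set of a transcendental entire function $f$ has an
unbounded component $U$.
\begin{itemize}
\item[(a)] Under the hypothesis \eqref{hyp}, $U$ meets $\Vp$, and $U$ is a
wandering domain, a Baker domain or a preimage of a Baker domain. If also
$\liminf_{r\to\infty}\mt(r)/r>1$, then $U\subset\Vp$.
\item[(b)] If $\mt(r)/r\to\infty$ as $r\to\infty$, then $U$ is wandering and
$U\subset\Vp$.
\item[(c)] If $\log\mt(r)/\log r\to\infty$ as $r\to\infty$, then $U$ is wandering
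and $U\subset\Vp\subset Z^+(f)$.
\end{itemize}
\end{theorem}

Section~\ref{topology} contains the lemma on closed sets. In Section~\ref{webs} we
apply it to obtain a general family of weak spiders' webs, and in
Section~\ref{mainproof} we show that $\Vp$ and $\Ip$ belong to this family.
Theorem~\ref{fatou} is proved in Section~\ref{Fatou}. None of the proofs relies on
a result proved in \cite{ORS1} or \cite{ORS2}.

\section{Connected sets and sequences of closed sets}\label{topology}

We need two standard facts of plane topology, both of which are also used in the
earlier proof. The first is the boundary bumping theorem \cite[Theorem~5.6]{Nad},
applied to the closure of $K$ in the Riemann sphere.

\begin{lemma}\label{bump}
Let $K,X\subset\C$ be closed, with $K$ connected, $K\not\subset X$ and $K\cap X$
bounded. Then every component of $K\cap X$ meets $\partial X$.
\end{lemma}

The second is a consequence of the unicoherence of the plane; see, for example,
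\cite[Lemma~3.1]{Rem}.

\begin{lemma}\label{separate}
If $E\subset\C$ is disconnected, then there is a closed connected set
$K\subset\C\setminus E$ such that $E$ meets more than one component of
$\C\setminus K$.
\end{lemma}

The next lemma contains the only induction on continua in this paper.

\begin{lemma}\label{chain}
Let $X_0,X_1,\ldots$ be closed subsets of $\C$ such that
\[
\partial X_n\subset X_{n+1},\quad\text{for } n\in\N_0,
\]
and let $K$ be a closed connected set, no point of which lies in infinitely many
of the $X_n$. Suppose that $z\in K$ and that $p$ is the largest index with
$z\in X_p$. If $K\cap X_p$ is bounded, then $K\subset X_p$.
\end{lemma}

\begin{proof}
Suppose that $(K,z,p)$ is a counterexample, and let $K'$ be the component of the
compact set $K\cap X_p$ that contains $z$. By Lemma~\ref{bump}, $K'$ contains a
point $z'\in\partial X_p\subset X_{p+1}$. The largest index $p'$ with
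$z'\in X_{p'}$ therefore exceeds $p$, and so $z\in K'\setminus X_{p'}$. Hence
$(K',z',p')$ is another counterexample.

Repeating this step, we obtain non-empty compact sets
$K'\supset K''\supset\cdots$ that lie in $X_p,X_{p'},\ldots$ respectively, where
$p<p'<\cdots$. They have a common point, which belongs to $K$ and to infinitely
many of the $X_n$. This is a contradiction.
\end{proof}

\section{Long continua and weak spiders' webs}\label{webs}

We call a sequence $(D_n)_{n\in\N_0}$ of bounded, simply connected domains
\emph{admissible} for $f$ if each bounded set lies in all but finitely many $D_n$,
and
\begin{equation}\label{adm}
f(\partial D_n)\cap D_{n+1}=\emptyset
\end{equation}
for all large $n$. Theorem~\ref{main} requires only discs centred at $0$, but
general domains, which were introduced in \cite[Theorem~3.1]{ORS1}, need no extra
work. Put
\[
\ID=\{z: f^n(z)\notin D_n \text{ for infinitely many } n\}.
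\]

\begin{theorem}\label{webthm}
Let $f$ be a transcendental entire function. The union of any non-empty family of
sets $\ID$, with $(D_n)$ admissible, is a weak spider's web.
\end{theorem}

We deduce this from the following version of \cite[Theorem~6.2]{ORS2}.

\begin{lemma}\label{short}
Let $(D_n)$ be admissible for $f$ and let $\alpha\notin\ID$. Then there exist a
bounded set $B$ and $N\in\N$ such that every closed connected set $K$ with
$\alpha\in K\subset\C\setminus\ID$ satisfies
\[
K\subset B\quad\text{and}\quad f^n(K)\subset D_n,\ \text{ for } n\ge N.
\]
\end{lemma}

\begin{proof}
Take $N\in\N$ such that $f^n(\alpha)\in D_n$ and \eqref{adm} holds, for $n\ge N$.
Take $j\ge N$ so large that each of $D_j,D_{j+1},\ldots$ contains $D_N$ and the
points $\alpha,\ldots,f^{N-1}(\alpha)$. Now replace $D_0,\ldots,D_{N-1}$ by
$D_j,\ldots,D_{j+N-1}$, which does not alter $\ID$. After this change,
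$f^n(\alpha)\in D_n$ and \eqref{adm} holds for \emph{all} $n\in\N_0$. (For
\eqref{adm} with $n=N-1$, use $D_N\subset D_{j+N}$.)

Define the closed sets
\[
X_0=B=\overline{D_0}\quad\text{and}\quad
X_n=\{z:f^n(z)\notin D_n\},\ \text{ for } n\in\N.
\]
By continuity and \eqref{adm}, we have
$\partial X_n\subset f^{-n}(\partial D_n)\subset X_{n+1}$, for $n\in\N_0$. No point
of $K$ lies in infinitely many of the $X_n$, and $\alpha$ lies in $X_0$ only. So
Lemma~\ref{chain}, with $z=\alpha$ and $p=0$, gives $K\subset X_0=B$.

Since $K$ is now known to be bounded, Lemma~\ref{chain} applies at every $z\in K$.
If $p$ is the largest index with $z\in X_p$, then $\alpha\in K\subset X_p$, and so
$p=0$. Thus $K$ does not meet $X_n$ for any $n\ge1$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{webthm}]
Let $E$ be such a union and let $K\subset\C\setminus E$ be non-empty, closed and
connected. By Lemma~\ref{short}, $K$ is bounded.

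Let $G$ be a bounded component of $\C\setminus K$, and let $(D_n)$ be any of the
sequences that define $E$. For large $n$, Lemma~\ref{short} gives
$f^n(\partial G)\subset f^n(K)\subset D_n$, and hence $f^n(G)\subset D_n$ by the
maximum principle. (If $D_n$ is not a disc, note that the connected set
$\widehat{\C}\setminus D_n$ contains $\infty$ and avoids
$\partial f^n(G)\subset f^n(\partial G)$.) Therefore $G\cap E=\emptyset$, so $E$
lies in the unique unbounded component of $\C\setminus K$. As $K$ was arbitrary,
$E$ is connected, by Lemma~\ref{separate}.
\end{proof}

\begin{remark*}
The set $f^{-\ell}(\ID)$ has the same form as $\ID$, with $D_{n-\ell}$ in place of
$D_n$ for $n\ge\ell$. So Theorem~\ref{webthm} also contains the more general
statements \cite[Theorems~6.1 and~6.5]{ORS2}, that $\ID$ and
$\bigcup_{\ell}f^{-\ell}(\ID)$ are weak spiders' webs. In the first of these,
$D_n=\{z:|z|<m^n(r)\}$ for any $r$ as in \eqref{hyp}.
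\end{remark*}

\section{The sets $\Vp$ and $\Ip$: proof of Theorem~\ref{main}}\label{mainproof}

It remains to write each of the two sets as a union of the kind in
Theorem~\ref{webthm}. We use the following radii.

\begin{lemma}\label{radii}
If \eqref{hyp2} holds, then $R_n\to\infty$ and there is a sequence $(s_n)$ with
\[
R_n<s_n\le R_{n+1}\quad\text{and}\quad m(s_n)\ge s_{n+1},\ \text{ for } n\in\N_0.
\]
\end{lemma}

\begin{proof}
The sequence $(R_n)$ is strictly increasing. It tends to $\infty$ because the
continuous function $\mt$ has no fixed point in $[R,\infty)$. Let $s_n$ be a point
at which $m$ takes its maximum on $[0,R_{n+1}]$, so that
$m(s_n)=R_{n+2}\ge s_{n+1}$. Since $m\le R_{n+1}<R_{n+2}$ on $[0,R_n]$, we have
$s_n>R_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $k=(k_n)$ be any sequence in $\N_0$ with $k_n\to\infty$ and $k_{n+1}\le k_n+1$
for all $n$. Then $m(s_{k_n})\ge s_{k_n+1}\ge s_{k_{n+1}}$, so the discs
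$D_n=\{z:|z|<s_{k_n}\}$ are admissible. By Theorem~\ref{webthm}, any non-empty
union of the corresponding sets
\[
E_k=\{z:|f^n(z)|\ge s_{k_n}\text{ for infinitely many } n\}
\]
is a weak spider's web.

Since $s_{n-1}\le R_n<s_n$, the set $\Vp$ is unchanged if we replace $R_n$ by $s_n$
in its definition. So $\Vp$ is the union of the $E_k$ over the sequences
$k_n=\max\{n-\ell,0\}$, $\ell\in\N_0$.

Finally, $\Ip$ is the union of all the $E_k$. Each $E_k$ is clearly a subset of
$\Ip$. Conversely, given $z\in\Ip$, put $k_0=0$ and
\[
k_{n+1}=\begin{cases}
k_n+1,&\text{if } |f^n(z)|\ge s_{k_n},\\
k_n,&\text{otherwise.}
\end{cases}
\]
The first case occurs infinitely often, because the orbit of $z$ is unbounded.
Hence $k_n\to\infty$ and $z\in E_k$.
\end{proof}

\section{Unbounded Fatou components}\label{Fatou}

We deduce Theorem~\ref{fatou} along the lines of \cite[Sections~4 and~7]{ORS2},
using Lemma~\ref{short} for the main step. In part~(b), the appeal made there to a
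theorem of Zheng \cite{Zheng} is replaced by the familiar fact, due to Baker, that
orbits in a Baker domain grow at most geometrically.

Unbounded Fatou components are simply connected \cite[Theorem~3.1]{Baker}, so the
distortion estimate \cite[Theorem~3]{RS} gives the following.

\begin{lemma}\label{dist}
Let $f$ be a transcendental entire function. If $z$ and $w$ lie in the same
unbounded component of $F(f)$, then there exists $C>1$ such that
\[
|f^n(z)|+1\le C(|f^n(w)|+1),\quad\text{for } n\in\N_0.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{fatou}]
In each of the three parts, the hypothesis implies \eqref{hyp2}.

(a) Suppose that $U\cap\Vp=\emptyset$, and apply Lemma~\ref{short} to a point
$\alpha\in U$ and the discs $D_n=\{z:|z|<s_n\}$, for which $\ID\subset\Vp$. Every
path in $U$ starting at $\alpha$ lies in the bounded set $B$. So $U\subset B$,
which is impossible. Hence there exists $z\in U\cap\Vp$. The orbit of $z$ is
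unbounded, so by the classification of periodic Fatou components \cite{Berg},
either $U$ is wandering or some iterate maps it into a Baker domain.

If $\liminf_{r\to\infty}\mt(r)/r>1$, then there exists $\lambda>1$ such that
$R_{n+1}\ge\lambda R_n$ for large $n$. Given $w\in U$, take $C$ as in
Lemma~\ref{dist} and $j\in\N$ with $\lambda^j\ge2C$. Then, for some $\ell$ and
infinitely many $n$,
\[
|f^{n+\ell}(w)|\ge R_n/C-1\ge 2R_{n-j}-1\ge R_{n-j}.
\]
Thus $w\in\Vp$.

(b) By part~(a), $U\subset\Vp$. Suppose that $U$ is not wandering, and take
$z\in U$. Some iterate $w$ of $z$ lies in a Baker domain, of period $p$ say, and
this domain is unbounded. Applying Lemma~\ref{dist} to $f^p(w)$ and $w$, we obtain
\[
|f^{n+p}(w)|+1\le C(|f^n(w)|+1),\quad\text{for } n\in\N_0.
\]
So there exists $A>1$ such that $|f^n(z)|\le A^n$, for $n\in\N$. But
$R_{n+1}/R_n\to\infty$, so $R_n/A^{n+\ell}\to\infty$ for each $\ell$. This
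contradicts $z\in\Vp$.

(c) The hypothesis of part~(b) holds, so we need only show that
$\Vp\subset Z^+(f)$. Now $\log\log R_{n+1}-\log\log R_n\to\infty$, and hence
$n^{-1}\log\log R_n\to\infty$. The inclusion follows from the definitions of the
two sets.
\end{proof}

\end{document}
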